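\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\hk}{\mathsf{hk}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{How large is a $q,t$-coefficient?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The shuffle and Delta theorems say what the coefficients of $\nabla e_n$ and $\Delta'_{e_{n-k-1}}e_n$ count, but not how large they are. We show that, up to subexponential factors and lower order shifts of the parameters, the tails of these coefficients agree with those of the product formula at $t=1/q$, uniformly in all Schur components. This yields explicit exponential growth rates in bidegrees of order $n^2$, and the rates depend only on the total degree. For instance, in this range the coefficient of $q^it^j$ in the $q,t$-Catalan number is, up to a factor $e^{o(n)}$, the number of partitions of $\binom n2-i-j$ inside an $n\times n$ square. A similar formula gives the dimension of the component of bidegree $(i,j)$ of the diagonal harmonics.
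\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Haiman \cite{Haiman}, the symmetric function $\nabla e_n$ is the bigraded Frobenius characteristic of the diagonal harmonics $DH_n$. The \emph{shuffle conjecture} of \cite{HHLRU}, proved by Carlsson and Mellit \cite{CM}, expresses it through the statistics dinv and area on labelled Dyck paths. The \emph{Delta conjecture} of Haglund, Remmel and Wilson \cite{HRW} extends this formula to $\Delta'_{e_{n-k-1}}e_n$. D'Adderio and Iraci \cite{DI} related special cases of the two conjectures by bijections. Since then the rise version of the Delta conjecture has been proved in \cite{DM} and \cite{BHMPS}, and a proof of the valley version has recently appeared in \cite{BGLQZ}.

These formulas leave a basic question unanswered: how large is the component of $DH_n$ of a given bidegree, and how often does a given irreducible representation occur in it? Even for the $q,t$-Catalan number $\langle\nabla e_n,e_n\rangle$, explicit answers concern the degrees close to the top. Lee and Li \cite{LL} showed that the coefficient of $q^it^j$ is a partition number when the \emph{deficit} $\binom n2-i-j$ is at most $n-3$, and they expressed the expectation that partition numbers govern larger deficits as well; see also \cite{LLL}. Cavey \cite{Cavey} found the limit of the higher $q,t$-Catalan numbers when $n$ is fixed and the Fuss parameter grows. Much more is known as $n\to\infty$ for the one variable specializations: see \cite{DH,HP,KLP} for the area alone, and \cite{CWW} for $t=1/q$.

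In this article we answer the question, at exponential order, in the bidegrees of order $n^2$. This range contains all but a vanishing fraction of the pairs $(i,j)$ with $i+j\leq\binom n2$. The main result (Theorem~\ref{thm:main}) is a pair of Schur positivity inequalities, valid for all $n$ and $k$, which compare $\Delta'_{e_{n-k-1}}e_n$ with its specialization at $t=1/q$. That specialization is given by a product formula, so we obtain an explicit growth rate for the Schur coefficients (Theorem~\ref{thm:rate}). The rate depends on the bidegree $(i,j)$ only through $i+j$. In the two best known cases we get the following (Theorem~\ref{thm:point}): if $i\sim xn^2$ and $j\sim yn^2$, with $x,y>0$ and $x+y<1/2$, then
\begin{align*}
[q^it^j]\,\langle\nabla e_n,e_n\rangle&=e^{o(n)}\cdot\#\Big\{\text{partitions of }\tbinom n2-i-j\text{ inside an }n\times n\text{ square}\Big\},\\
\dim DH_n^{(i,j)}&=e^{o(n)}\cdot\#\Big\{v\in\{0,1,\dots,n\}^n\ \Big|\ v_1+\dots+v_n=\tbinom n2-i-j\Big\}.
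\end{align*}
The first formula confirms the expectation of Lee and Li at exponential order, for deficits as large as a constant times $n^2$.

The proof rests on one observation. A path can have a large dinv only if many of its rows are crowded on a few consecutive diagonals. We cut out each crowded piece, apply the $q,t$-symmetry to that piece alone, and graft the result back. This turns its dinv into area. A sliding argument for LLT polynomials keeps track of the Schur expansion along the way.

Our results are asymptotic, and they are not exact formulas. For a general Schur coefficient they count the bidegrees in arbitrarily small macroscopic windows; we reach single bidegrees only in the two cases displayed above.

\medskip

Section~2 introduces the paths and the operations that we perform on them. Section~3 recalls the Delta theorem. Section~4 collects what we need on symmetric functions, including the sliding lemma. The main inequalities are proved in Section~5, and the growth rates are derived from them in Section~6.

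\section{Combinatorial definitions}

\subsection{Dyck paths}

We identify a Dyck path with its area word.

\begin{definition}
A \emph{Dyck path} of size $n$ is a word $D=a_1\cdots a_n$ of nonnegative integers with $a_1=0$ and $a_{r+1}\leq a_r+1$. The indices $r$ are its \emph{rows}, $a_r$ is the \emph{level} of the row $r$, and the largest level is the \emph{height} of $D$. A row $r\geq2$ is a \emph{rise} if $a_r=a_{r-1}+1$. A \emph{column} is a maximal interval of rows all of which, except the first, are rises.
\end{definition}

\begin{definition}
A \emph{decorated Dyck path} is a Dyck path in which some rises are marked. Its \emph{area} is the sum of the levels of the undecorated rows. We write $\D(n)^{\ast k}$ for the set of Dyck paths of size $n$ with $k$ decorated rises.
\end{definition}

\begin{definition}
A \emph{labelling} of $D$ is a sequence $l$ of $n$ positive integers with $l_{r-1}<l_r$ for every rise $r$. Its \emph{dinv} is the number of pairs $r<r'$ such that either $a_r=a_{r'}$ and $l_r<l_{r'}$, or $a_r=a_{r'}+1$ and $l_r>l_{r'}$. We set
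\[G_D=G_D(q)=\sum_l q^{\dinv(D,l)}x_{l_1}\cdots x_{l_n},\qquad e_D=G_D(1).\]
\end{definition}

Neither $G_D$ nor $e_D$ depends on the decorations. Notice that $e_D$ is the product of the elementary symmetric functions $e_m$, where $m$ runs over the sizes of the columns.

\subsection{Cutting and grafting}

\begin{definition}
Let $D$ be a decorated Dyck path and let $h\geq1$ be at most its height. To \emph{cut} $D$ at level $h$, erase the decorations at level $h$, let $D^-$ be the subword of the letters smaller than $h$, and let $D^+$ be the subword of the other letters, each decreased by $h$.
\end{definition}

Every maximal stretch of letters $\geq h$ in $D$ begins with $h$ and follows a letter $h-1$. Hence $D^-$ and $D^+$ are decorated Dyck paths, $D^-$ has height $h-1$, and their rises are exactly the rises of $D$ that are not at level $h$. For example, cutting $01212201$ at level $2$ gives $01101$ and $000$.

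\begin{remark}\label{rem:cut}
Suppose that $D$ has size $n$ and has $m$ rows at level $h$. Then $D$ is one of at most $(2n)^m$ decorated paths giving the same pair $(D^-,D^+)$. Indeed it is enough to know, for each row at level $h$, how many rows of $D^-$ precede it and whether it is decorated.
\end{remark}

\begin{definition}
Let $D$ and $E$ be decorated Dyck paths, and let $H$ be the height of $D$. The \emph{graft} $D\triangleleft E$ is obtained by adding $H$ to every letter of $E$ and inserting the resulting word just after the last letter $H$ of $D$. The \emph{concatenation} of the two words is denoted by $D\cdot E$.
\end{definition}

For example $0110\triangleleft010=0111210$. Neither operation creates or destroys a rise, so the decorations carry over and $e_{D\triangleleft E}=e_{D\cdot E}=e_De_E$. The area is additive under concatenation, while
\begin{equation}\label{eq:graft}
\area(D\triangleleft E)=\area(D)+\area(E)+H\cdot\#\{\text{undecorated rows of }E\}.
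\end{equation}
In both cases $D$ and $E$ can be recovered from the result once we know the size and the position of $E$.

\section{The Delta conjecture}

We follow the notation of \cite{HRW}. The operators $\Delta_f$ and $\Delta'_f$ multiply the modified Macdonald polynomial $\widetilde H_\mu$ by $f[B_\mu]$ and $f[B_\mu-1]$ respectively, where $B_\mu=\sum_{s\geq1}t^{s-1}(1+q+\dots+q^{\mu_s-1})$. For $0\leq k<n$ we set
\[F_{n,k}=\Delta'_{e_{n-k-1}}e_n,\]
so that $F_{n,0}=\nabla e_n$. We will use the rise version of the Delta conjecture, which is now a theorem.

\begin{theorem}[\cite{DM,BHMPS}; \cite{CM} for $k=0$]\label{thm:delta}
For $0\leq k<n$ we have $F_{n,k}=\sum_{D\in\D(n)^{\ast k}}t^{\area(D)}G_D(q)$.
\end{theorem}

Since $\widetilde H_\mu(q,t)=\widetilde H_{\mu'}(t,q)$, the function $F_{n,k}$ is symmetric in $q$ and $t$. Setting one of the two parameters equal to $1$ gives the \emph{exchange identity}
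\begin{equation}\label{eq:exchange}
\sum_{D\in\D(n)^{\ast k}}G_D(q)=\sum_{E\in\D(n)^{\ast k}}q^{\area(E)}e_E.
\end{equation}

\section{Symmetric functions}

\subsection{Notation}

We write $X\preceq Y$ if $Y-X$ is a nonnegative real combination of Schur functions. This order is preserved by multiplication by Schur positive functions, and $e_{a+b}\preceq e_ae_b$. We put $x_+=\max(x,0)$.

If $X=\sum_i X_iq^i$ is a Laurent polynomial in $q$ and $a$ is a real number, its \emph{tail} is $X^{\geq a}=\sum_{i\geq a}X_i$. We call $X$ Schur positive if every $X_i$ is. For Schur positive polynomials $X,Y,Z$ we will freely use the following evident facts.
\begin{itemize}
\item If $X^{\geq a}\preceq Y^{\geq a-s}$ for all $a$, then $(XZ)^{\geq a}\preceq(YZ)^{\geq a-s}$ for all $a$.
\item If $X$ has degree at most $s$ in $q$, then $X(1)\,Y^{\geq a}\preceq(XY)^{\geq a}\preceq X(1)\,Y^{\geq a-s}$.
\end{itemize}

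Given a condition $U$ on the pair $(i,j)$, we denote by $F_{n,k}[U]$ the sum of the coefficients of $q^it^j$ in $F_{n,k}$ over the pairs satisfying $U$. So $i$ always stands for the dinv and $j$ for the area; both are at most $\binom n2$.

\subsection{LLT polynomials}

\begin{definition}
A \emph{ribbon configuration} is a finite set of cells $u$ with real \emph{positions} $z(u)$, partitioned into \emph{chains}. The positions in a chain have the form $z,z+1,\dots,z+m$, and positions in different chains never differ by an integer. Each link between consecutive cells $u,v$ of a chain, with $z(v)=z(u)+1$, is declared \emph{strict} or \emph{weak}.

A \emph{filling} $l$ assigns positive integers to the cells, with $l(u)<l(v)$ on the strict links and $l(u)\geq l(v)$ on the weak ones. A pair $(u,v)$ is \emph{attacking} if $0<z(v)-z(u)<1$, and it is an \emph{inversion} if moreover $l(u)<l(v)$. The \emph{LLT polynomial} of the configuration is the sum of $q^{\#\text{inversions}}\prod_ux_{l(u)}$ over all fillings.
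\end{definition}

These are the LLT polynomials indexed by tuples of ribbons, in the form of \cite[Section~3]{HHL}. They are symmetric functions, and we need the following case of a theorem of Grojnowski and Haiman.

\begin{theorem}[\cite{GH}]\label{thm:GH}
The LLT polynomial of a ribbon configuration is Schur positive.
\end{theorem}

Fix $0<\varepsilon_1<\varepsilon_2<\dots<1$ such that $1,\varepsilon_1,\varepsilon_2,\dots$ are linearly independent over $\mathbb Q$. Given a Dyck path $D$, assign the position $a_r+\varepsilon_p$ to a row $r$ lying in the $p$-th column. Take the columns as chains, and make all links strict. The inversions are then the pairs counted by dinv, so the LLT polynomial is $G_D$; this is the description in \cite{HHLRU}. In particular $G_D$ is Schur positive.

\begin{lemma}\label{lem:erase}
Let $0\leq k'\leq k<n$, and let $U$ be a condition that remains true when $j$ increases. Then $F_{n,k}[U]\preceq n^{k-k'}F_{n,k'}[U]$.
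\end{lemma}

\begin{proof}
Erasing the first decoration is a map $\D(n)^{\ast k}\to\D(n)^{\ast k-1}$ whose fibres have at most $n$ elements. It preserves $G_D$ and does not decrease the area. Apply it $k-k'$ times in Theorem~\ref{thm:delta}.
\end{proof}

\subsection{A sliding lemma}

The local relation used in the next proof is the familiar corner relation for LLT polynomials (cf.\ \cite{CM}). The point here is that iterating it controls the tails in the Schur order.

\begin{lemma}\label{lem:slide}
Split the rows of a Dyck path $D$ into two sets $P^-$ and $P^+$, so that every position in $P^-$ is smaller than every position in $P^+$. Let $G^-$ and $G^+$ be the LLT polynomials of the two induced configurations, and let $s$ be the number of attacking pairs in $P^-\times P^+$. Then for every real $a$
\[G_D^{\geq a}\preceq(G^-G^+)^{\geq a-s}.\]
If no column meets both sets, then also $(G^-G^+)^{\geq a}\preceq G_D^{\geq a}$.
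\end{lemma}

\begin{proof}
Remove the links between $P^-$ and $P^+$, and add $\tau\in(0,1)$ to the positions in $P^+$. With finitely many exceptions for $\tau$ we get a ribbon configuration; call $G_\tau$ its LLT polynomial. For $\tau$ close to $1$ there is no attacking pair between the two sets, so $G_\tau=G^-G^+$.

For $\tau$ close to $0$ the attacking pairs are those of $D$. Sort the fillings according to whether the strict or the weak inequality holds on each removed link. This writes $G_\tau$ as a sum of LLT polynomials, one of which is $G_D$. By Theorem~\ref{thm:GH}, $G_\tau-G_D$ is Schur positive. It is zero if no link was removed.

Now let $\tau$ increase. No attacking pair is created, and $G_\tau$ changes only when an attacking pair $(u,v)\in P^-\times P^+$ reaches distance $1$. Consider such a moment. By the linear independence of the $\varepsilon_p$, the chains of $u$ and $v$ are the only two chains whose positions differ by integers. Moreover $u$ is the top cell of its chain and $v$ is the bottom cell of its chain, since otherwise a cell of $P^-$ and a cell of $P^+$ would have the same position. So exactly one pair stops attacking, and we can join the two chains by a strict link or by a weak link from $u$ to $v$. Let $A$ and $B$ be the two resulting LLT polynomials. Then $G_\tau=qA+B$ just before this moment and $G_\tau=A+B$ just after it. Since $A$ and $B$ are Schur positive,
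\[(A+B)^{\geq a}\preceq(qA+B)^{\geq a}\preceq(A+B)^{\geq a-1}.\]
There are exactly $s$ such moments, and both claims follow.
\end{proof}

\begin{corollary}\label{cor:slide}
For every real $a$ the following hold.
\begin{enumerate}
\item If $D$ has size $n$ and is cut at a level containing $m$ rows, then $G_D^{\geq a}\preceq(G_{D^-}G_{D^+})^{\geq a-mn}$.
\item For any Dyck paths $D$ and $E$, $(G_DG_E)^{\geq a}\preceq G_{D\triangleleft E}^{\geq a}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), split the rows according to the cut. Every attacking pair between the two sets contains a row on the level of the cut, so there are at most $mn$ of them. For (2), take for $P^+$ the rows coming from $E$. Their levels are at least the height $H$ of $D$, and they come after all the rows of $D$ at level $H$. Hence their positions exceed those of the rows of $D$. No column meets both sets.
\end{proof}

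\subsection{The specialization \texorpdfstring{$t=1/q$}{t=1/q}}

For $0\leq k<n$ let $R_{n,k}=\Delta_{e_{n-k}}e_n\big|_{t=1/q}$. It is invariant under $q\mapsto1/q$. By \cite[Theorem~5.1]{HRW}, which for $k=0$ goes back to Garsia and Haiman \cite{GaHa}, with $N=n-k$ we have
\begin{equation}\label{eq:product}
R_{n,k}=\frac{q^{\binom N2-N(n-1)}}{[N+1]_q}\qbinom{n}{k}_q\,e_n\big[X[N+1]_q\big].
\end{equation}
We have $\Delta_{e_n}e_n=F_{n,0}$, and $\Delta_{e_{n-k}}e_n=F_{n,k}+F_{n,k-1}$ for $k\geq1$. So Lemma~\ref{lem:erase} gives, for every real $d$,
\begin{equation}\label{eq:RF}
F_{n,k}[j-i\geq d]\preceq R_{n,k}^{\geq d}\preceq(n+1)\,F_{n,(k-1)_+}[j-i\geq d],
\end{equation}
and $R_{n,0}^{\geq d}=F_{n,0}[j-i\geq d]$.

\section{Trading dinv for area}

Throughout this section $n\geq2$ and $0\leq k<n$. We set
\[L=\lceil n^{1/3}\rceil,\qquad w=\lfloor n/L\rfloor,\]
so that $1\leq w\leq n^{2/3}$. All the implied constants are absolute.

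\subsection{From dinv to area}

\begin{proposition}\label{prop:A}
There is an absolute constant $C$ such that for every real $d$
\[F_{n,k}[i+j\geq d]\preceq n^{Cw}\,F_{n,(k-w)_+}\big[j\geq d-Cn^{5/3}\big].\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:delta}, the left hand side is the sum of $G_D^{\geq d-\area(D)}$ over $D\in\D(n)^{\ast k}$.

\emph{Step 1: cutting.} For each $D$ choose $c\in\{1,\dots,L\}$ such that at most $w$ rows have a level in $\{c,c+L,c+2L,\dots\}$. This is possible because the $L$ sets of levels are disjoint. Let $b_1<\dots<b_r$ be the levels in this set that occur in $D$, so that $r\leq w$, and put $b_0=0$. Cutting at these levels gives decorated paths $D_0,\dots,D_r$, which we call the \emph{bands}. They have height less than $L$, and for $s<r$ the height of $D_s$ is exactly $b_{s+1}-b_s-1$.

Say that $D_s\in\D(n_s)^{\ast k_s}$, and call the data $(c,(n_s,k_s)_{0\leq s\leq r})$ the \emph{type} of $D$. There are $n^{O(w)}$ types, so it is enough to bound the contribution of one of them. Fix a type, and put
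\[k'=\sum_sk_s,\qquad M=\sum_sb_s(n_s-k_s).\]
Then $k-w\leq k'\leq k$, and $\area(D)\leq M+nL$.

Call the index $s$ \emph{large} if $n_s\geq L^2$, and \emph{small} otherwise. There are at most $n/L^2$ large indices. The product of the $G_{D_s}$ over the small indices has degree at most $\sum_{s\text{ small}}n_s^2\leq nL^2$. Applying Corollary~\ref{cor:slide}(1) to each cut, we get
\begin{equation}\label{eq:bands}
G_D^{\geq d-\area(D)}\preceq\prod_{s\text{ small}}e_{D_s}\cdot\Big(\prod_{s\text{ large}}G_{D_s}\Big)^{\geq d'},\qquad d'=d-M-nL-nw-nL^2.
\end{equation}

\emph{Step 2: exchanging.} Sum \eqref{eq:bands} over the paths $D$ of the given type. By Remark~\ref{rem:cut}, each sequence of bands occurs at most $(2n)^w$ times. All terms are Schur positive, so we may let each large band run over the whole of $\D(n_s)^{\ast k_s}$. Then we apply \eqref{eq:exchange} to each large band. The sum is therefore at most
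\begin{equation}\label{eq:tuples}
(2n)^w\sum_{(E_0,\dots,E_r)}e_{E_0}\cdots e_{E_r},
\end{equation}
where the paths $E_s\in\D(n_s)^{\ast k_s}$ are subject to two conditions: $E_s$ has height $b_{s+1}-b_s-1$ for every small $s<r$, and $\sum_{s\text{ large}}\area(E_s)\geq d'$.

\emph{Step 3: grafting.} Given such a sequence, set $W_r=E_r$, and for $s=r-1,\dots,0$ set
\[W_s=\begin{cases}E_s\triangleleft W_{s+1}&\text{if $s$ is small,}\\ E_s\cdot W_{s+1}&\text{if $s$ is large.}\end{cases}\]
Then $W=W_0$ lies in $\D(n)^{\ast k'}$ and $e_W=e_{E_0}\cdots e_{E_r}$. Each $W$ comes from at most $n^r$ sequences of the given type. In $W$ the path $E_s$ has been raised by
\[\sum_{p<s,\ p\text{ small}}(b_{p+1}-b_p-1)\ \geq\ b_s-r-L\cdot\frac{n}{L^2}\ \geq\ b_s-\frac{2n}{L}.\]
By \eqref{eq:graft},
\[\area(W)\geq M-\frac{2n^2}{L}+d'=d-O(n^{5/3}).\]
Hence \eqref{eq:tuples} is at most $n^{O(w)}F_{n,k'}[j\geq d-O(n^{5/3})]$. Lemma~\ref{lem:erase} lets us replace $k'$ by $(k-w)_+$ at the cost of a factor $n^w$.
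\end{proof}

\subsection{From area to dinv}

Conversely, any prescribed part of the area can be converted into dinv.

\begin{proposition}\label{prop:B}
There is an absolute constant $C$ such that for all real $a,b\geq0$
\[F_{n,k}[j\geq a+b+(L+1)n]\preceq n^{Cw}\,F_{n,(k-w)_+}[i\geq a,\ j\geq b].\]
\end{proposition}

\begin{proof}
For $a=0$ this follows from Lemma~\ref{lem:erase}, so let $a>0$. The left hand side is the sum of $e_D$ over the paths $D\in\D(n)^{\ast k}$ with $\area(D)\geq a+b+(L+1)n$.

For such a path let $V(h)$ be the sum of $(a_r-h)_+$ over the undecorated rows $r$. Then $V(0)=\area(D)$ and $0\leq V(h)-V(h+1)\leq n$. Let $h_0$ be the largest integer with $V(h_0)\geq a$. From $a+Ln\leq V(0)<a+(h_0+1)n$ we get $h_0\geq L$. One of the $L$ positive levels $h_0-L+1,\dots,h_0$ contains at most $w$ rows. Choose such a level $h$; it satisfies $a\leq V(h)<a+Ln$.

Cut $D$ at level $h$, and say that $D^+\in\D(n^+)^{\ast k^+}$. We have $\area(D^+)=V(h)\geq a$ and
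\[\area(D)\leq\area(D^-)+h(n^+-k^+)+V(h).\]
Therefore
\begin{equation}\label{eq:lowerarea}
\area(D^-)+(h-1)(n^+-k^+)\geq b.
\end{equation}

Group the paths $D$ according to the triple $(D^-,n^+,k^+)$. This triple determines $h$, because $D^-$ has height $h-1$. By Remark~\ref{rem:cut} and the inequality $e_D\preceq e_{D^-}e_{D^+}$, a group contributes at most $(2n)^w$ times
\[e_{D^-}\sum_{\substack{D^+\in\D(n^+)^{\ast k^+}\\ \area(D^+)\geq a}}e_{D^+}
=e_{D^-}\sum_{E\in\D(n^+)^{\ast k^+}}G_E^{\geq a}
\preceq\sum_E(G_{D^-}G_E)^{\geq a}
\preceq\sum_EG_{D^-\triangleleft E}^{\geq a}.\]
Here the equality is \eqref{eq:exchange} and the last inequality is Corollary~\ref{cor:slide}(2).

By \eqref{eq:graft} and \eqref{eq:lowerarea}, each path $D^-\triangleleft E$ has area at least $b$. It has size $n$, it has between $k-w$ and $k$ decorations, and it comes from at most $n^2$ pairs $(D^-,E)$. Summing over the groups and using Lemma~\ref{lem:erase} completes the proof.
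\end{proof}

\subsection{The comparison theorem}

The next theorem compares the total degree $i+j$, the bidegree $(i,j)$, and the difference $j-i$, which is all that survives at $t=1/q$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $n\geq2$ and $0\leq k<n$, and put $\omega=\lceil C_0n^{5/6}\rceil$ and $k'=(k-\omega)_+$. Then for all real $a,b,d\geq0$
\begin{align}
F_{n,k}[i+j\geq d]&\preceq n^{2\omega}\,F_{n,k'}[j-i\geq d-n\omega],\label{eq:upper}\\
F_{n,k}[j-i\geq a+b+n\omega]&\preceq n^{2\omega}\,F_{n,k'}[i\geq a,\ j\geq b].\label{eq:lower}
\end{align}
\end{theorem}

\begin{proof}
Since $j-i\leq j$, inequality \eqref{eq:lower} follows from Proposition~\ref{prop:B} and Lemma~\ref{lem:erase}, provided that $C_0$ is large.

For \eqref{eq:upper}, let $K=n^{Cw}$ and $\theta=Cn^{5/3}$ be the quantities in Proposition~\ref{prop:A}, and put $\eta=\theta+n^{11/6}$. If $j\geq z$, then either $j-i\geq z-\eta$ or $i+j\geq z+\eta$. So Proposition~\ref{prop:A} gives, for all $0\leq\ell<n$ and all real $z$,
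\begin{equation}\label{eq:step}
F_{n,\ell}[j\geq z]\preceq F_{n,\ell}[j-i\geq z-\eta]+K\,F_{n,(\ell-w)_+}\big[j\geq z+n^{11/6}\big].
\end{equation}
Start from $F_{n,k}[i+j\geq d]\preceq K\,F_{n,(k-w)_+}[j\geq d-\theta]$, and apply \eqref{eq:step} repeatedly to the last term. After $N=O(n^{1/6})$ steps the threshold for $j$ exceeds $\binom n2$, and the last term vanishes. Thus
\[F_{n,k}[i+j\geq d]\preceq\sum_{p=1}^NK^p\,F_{n,(k-pw)_+}[j-i\geq d-\theta-\eta].\]
Take $C_0$ so large that $Nw\leq\omega$, $NK^N\leq n^\omega$ and $\theta+\eta\leq n\omega$. By Lemma~\ref{lem:erase} we may replace each $(k-pw)_+$ by $k'$ at the cost of a factor $n^\omega$, and this gives \eqref{eq:upper}.
\end{proof}

For the diagonal harmonics we have $k=k'=0$. Then \eqref{eq:product} turns the theorem into a statement about principal specializations of Schur functions.

\begin{corollary}\label{cor:DH}
For $\lambda\vdash n$ let $m_\lambda(i,j)$ be the multiplicity of the irreducible representation indexed by $\lambda$ in $DH_n^{(i,j)}$, and let $r_\lambda=q^{-\binom n2}s_{\lambda'}(1,q,\dots,q^n)/[n+1]_q$. Then for all $a,b\geq0$
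\[n^{-2\omega}\,r_\lambda^{\geq a+b+n\omega}\ \leq\sum_{i\geq a,\ j\geq b}m_\lambda(i,j)\ \leq\ n^{2\omega}\,r_\lambda^{\geq a+b-n\omega}.\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:GH} is needed only to obtain inequalities in the Schur order. An LLT polynomial is a positive sum of fundamental quasisymmetric functions \cite{HHL}, so its scalar product with any $h_\mu e_\nu$ has nonnegative coefficients. The order defined by these scalar products is also compatible with multiplication. Hence all our statements about scalar products with $h_\mu e_\nu$, including Theorem~\ref{thm:point}, are independent of \cite{GH}.
\end{remark}

\section{Growth rates}

\subsection{The rate function}

For each $n$ fix an integer $0\leq k=k_n<n$ and a product of Schur functions
\[g_n=s_{\lambda^{(1)}}\cdots s_{\lambda^{(p)}}\]
of total degree $n$; the number of factors may depend on $n$. This covers single Schur functions, the Hilbert series ($g_n=h_1^n$), and all the shuffle cases ($g_n=h_\mu e_\nu$).

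For a cell $c$ of one of the diagrams, let $\ct(c)$ be its content (column minus row) and $\hk(c)$ its hook length. Let $\pi_n$ be the uniform probability measure on the $n$ numbers $\ct(c)/n$. We assume that
\begin{equation}\label{eq:hyp}
k_n/n\to\kappa,\qquad\pi_n\to\pi\text{ weakly},\qquad\limsup_{n\to\infty}\ \max_u\lambda^{(u)}_1/n<1-\kappa.
\end{equation}
The first two conditions always hold along a subsequence. The third one is close to being necessary, because $\langle F_{n,k},g_n\rangle=0$ as soon as some $\lambda^{(u)}_1$ exceeds $n-k$.

\begin{definition}
Let $\varphi(x)=\log\frac{\sinh(x/2)}{x/2}$, with $\varphi(0)=0$. We set
\begin{gather*}
\Phi(b)=\int_0^\kappa\big(\varphi(b(1-s))-\varphi(bs)\big)\,ds+\int\big(\varphi(b(1-\kappa-x))-\varphi(bx)\big)\,d\pi(x),\\
I(z)=\sup_{b\in\mathbb R}\big(bz-\Phi(b)\big),\qquad z^\ast=\frac{1-\kappa^2}{2}-\int x_+\,d\pi(x).
\end{gather*}
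\end{definition}

We have $\int x_+\,d\pi_n\leq\max_u\lambda^{(u)}_1/(2n)$, so \eqref{eq:hyp} implies $z^\ast>0$.

Put $r_{n,\ell}=\langle R_{n,\ell},g_n\rangle$, a Laurent polynomial in $q$ with nonnegative coefficients. By \eqref{eq:product} and the hook-content formula \cite[Theorem~7.21.2]{Stanley}, up to a power of $q$ it equals
\begin{equation}\label{eq:hookcontent}
\frac{1}{[n-\ell+1]_q}\qbinom{n}{\ell}_q\prod_c\frac{[n-\ell+1-\ct(c)]_q}{[\hk(c)]_q}.
\end{equation}

\begin{lemma}\label{lem:rate}
Let $0\leq\ell=k+O(n^{5/6})$. Then the following hold.
\begin{enumerate}
\item $\log r_{n,\ell}(1)=\log r_{n,k}(1)+o(n)$.
\item For every real $b$, $\ \frac1n\log\big(r_{n,\ell}(e^{b/n})/r_{n,\ell}(1)\big)\to\Phi(b)$.
\item The function $I$ is continuous and strictly increasing on $[0,z^\ast)$, and $I(0)=0$. If $z_n\to z\in[0,z^\ast)$, then $\frac1n\log\big(r_{n,\ell}^{\geq z_nn^2}/r_{n,\ell}(1)\big)\to-I(z)$.
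\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:hyp}, for large $n$ all the numbers $n-\ell+1-\ct(c)$ exceed a fixed positive multiple of $n$. So changing $\ell$ by $1$ changes the value of \eqref{eq:hookcontent} at $q=1$ by a factor $n^{O(1)}$.

(2) For $q=e^{b/n}$ we have $q^{-(m-1)/2}[m]_q/m=\exp\big(\varphi(bm/n)-\varphi(b/n)\big)$. Since $r_{n,\ell}$ is invariant under $q\mapsto1/q$, formula \eqref{eq:hookcontent} gives
\[\log\frac{r_{n,\ell}(e^{b/n})}{r_{n,\ell}(1)}=\sum_{s=1}^{\ell}\Big(\varphi\big(b\tfrac{n+1-s}{n}\big)-\varphi\big(b\tfrac sn\big)\Big)+\sum_c\Big(\varphi\big(b\tfrac{n-\ell+1-\ct(c)}{n}\big)-\varphi\big(b\tfrac{\hk(c)}{n}\big)\Big)+O(1).\]
It remains to show that replacing $\hk(c)$ by $\ct(c)$ changes this expression by $o(n)$.

The function $\varphi$ is even and $|\varphi'|\leq1/2$, so
\[|\varphi(x\pm y)-\varphi(x)-\varphi(y)|\leq\min(|x|,|y|).\]
The hook length is arm plus leg plus one, and the content is coarm minus coleg. In any diagram the arms and the coarms form the same multiset, and so do the legs and the colegs. Hence the change is at most a constant, depending on $b$, times
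\[1+\frac1n\sum_c\big(\min(\text{arm},\text{leg})+\min(\text{coarm},\text{coleg})\big).\]
In a diagram of size $m$, every cell has $\min(\text{coarm},\text{coleg})\leq\sqrt m$. Moreover at most $\min(m,m^2/s^2)$ cells have both arm and leg at least $s$, because such a cell lies in one of the first $m/s$ rows and in one of the first $m/s$ columns. Summing over $s\geq1$, we see that the diagram contributes $O(m^{3/2})$ to the sum. So the change is $O(\sqrt n)$.

(3) The function $\Phi$ is even and real analytic, and it is convex by (2). Since $x\varphi'(bx)\to|x|/2$ as $b\to\infty$,
\[\lim_{b\to\infty}\Phi'(b)=\frac12\int_0^\kappa(1-2s)\,ds+\frac12\int(1-\kappa-x-|x|)\,d\pi(x)=z^\ast>0.\]
Hence $\Phi'$ is an increasing bijection from $[0,\infty)$ to $[0,z^\ast)$, which gives the stated properties of $I$. As $\Phi$ is finite and differentiable everywhere, the last claim follows from (2) and the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}.
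\end{proof}

\begin{theorem}\label{thm:rate}
Assume \eqref{eq:hyp}, and let $T_n$ be the value of $\langle F_{n,k},g_n\rangle$ at $q=t=1$. Then $T_n=e^{o(n)}r_{n,k}(1)$. For all $x,y\geq0$ with $x+y<z^\ast$ and all $0<\delta\leq\infty$,
\[\lim_{n\to\infty}\frac1n\log\frac{\big\langle F_{n,k}\big[x\leq\frac{i}{n^2}\leq x+\delta,\ y\leq\frac{j}{n^2}\leq y+\delta\big],\,g_n\big\rangle}{T_n}=-I(x+y).\]
\end{theorem}

\begin{proof}
Let $a=xn^2$ and $b=yn^2$. For large $n$ we have $k+\omega+1<n$. Use \eqref{eq:RF} together with \eqref{eq:lower} for $k+\omega$ in place of $k$, and then together with \eqref{eq:upper}. We obtain
\[\frac{r_{n,k+\omega+1}^{\geq a+b+n\omega}}{(n+1)n^{2\omega}}\leq\big\langle F_{n,k}[i\geq a,\ j\geq b],g_n\big\rangle\leq\big\langle F_{n,k}[i+j\geq a+b],g_n\big\rangle\leq n^{2\omega}\,r_{n,(k-\omega)_+}^{\geq a+b-n\omega}.\]
Now $n^{2\omega}=e^{o(n)}$ and $n\omega=o(n^2)$. By Lemma~\ref{lem:rate}, all four terms equal $r_{n,k}(1)\,e^{-nI(x+y)+o(n)}$. Taking $x=y=0$ gives the estimate for $T_n$, and then the case $\delta=\infty$ follows.

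For finite $\delta$, choose $0<\delta'\leq\delta$ with $x+y+\delta'<z^\ast$. The part of the quadrant outside the window lies in the half plane $i+j\geq(x+y+\delta')n^2$. Its contribution is exponentially smaller, because $I(x+y+\delta')>I(x+y)$.
\end{proof}

In terms of generating functions, only the larger of the two parameters matters. In particular the limit below is not differentiable along the half line $\alpha=\beta>0$.

\begin{corollary}\label{cor:free}
Assume \eqref{eq:hyp}. For all real $\alpha$ and $\beta$,
\[\lim_{n\to\infty}\frac1n\log\frac{\langle F_{n,k},g_n\rangle\big|_{q=e^{\alpha/n},\,t=e^{\beta/n}}}{T_n}=\Phi\big(\max(\alpha,\beta,0)\big).\]
\end{corollary}

\begin{proof}
Let $\gamma=\max(\alpha,\beta,0)$ and $k'=(k-\omega)_+$. By \eqref{eq:upper} and \eqref{eq:RF}, the numerator is at most
\[\sum_{d=0}^{n^2}e^{\gamma d/n}\,n^{2\omega}\,r_{n,k'}^{\geq d-n\omega}\leq(n^2+1)\,n^{2\omega}e^{\gamma\omega}\,r_{n,k'}(e^{\gamma/n}).\]
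So Lemma~\ref{lem:rate} gives the upper bound. For the lower bound let $z=\Phi'(\gamma)$, so that $\gamma z-I(z)=\Phi(\gamma)$. Keep only the window of Theorem~\ref{thm:rate} with corner $(z,0)$ if $\alpha\geq\beta$, or with corner $(0,z)$ otherwise, and let $\delta\to0$.
\end{proof}

\begin{remark}
Take $g_n=h_ph_{n-p}$ with $p/n\to\mu$, and let $\kappa<\min(\mu,1-\mu)$. Then $\pi$ is the sum of the Lebesgue measures on $[0,\mu]$ and on $[0,1-\mu]$. Theorem~\ref{thm:rate} gives the joint growth rate of dinv and area on the decorated two car parking functions of \cite{DI}. Through the bijection recalled there, it gives the same rate for decorated parallelogram polyominoes. The case $k=0$ is that of the $q,t$-Narayana polynomials.
\end{remark}

\subsection{Single coefficients}

Let $c_n(i,j)$ be the coefficient of $q^it^j$ in $\langle\nabla e_n,e_n\rangle$. By \cite{GaHag}, it counts the Dyck paths of size $n$ and area $j$ having $i$ pairs $r<r'$ with $a_r-a_{r'}\in\{0,1\}$. Let $d_n(i,j)=\dim DH_n^{(i,j)}$. By \cite{Haiman} and Theorem~\ref{thm:delta}, it counts the \emph{parking functions}, i.e.\ the Dyck paths labelled by a permutation of $1,\dots,n$, with dinv $i$ and area $j$. Both arrays are symmetric in $i$ and $j$.

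These are the cases $k=0$ with $g_n=e_n$ and with $g_n=h_1^n$. In both of them $z^\ast=1/2$. The functions $\Phi$ are
\[\Phi_C(b)=\int_0^1\big(\varphi(b(1+s))-\varphi(bs)\big)\,ds\qquad\text{and}\qquad\Phi_H(b)=\varphi(b),\]
and we call $I_C$ and $I_H$ the corresponding rate functions. To pass from windows to single bidegrees, we adjust the dinv exactly by means of a short extra piece of path.

\begin{lemma}\label{lem:adjust}
Let $v_n(i,j)$ be either $c_n(i,j)$ or $d_n(i,j)/n!$. For every integer $u\geq1$ there is an interval $J\subseteq[0,2u^2]$ of length at least $u^2/4$ with the following property. For every $n>r=2u+1$ there is an integer $j_0\in[0,2n]$ such that, for all $i,j$ and all integers $s\in J$,
\[v_n(i,j)\geq4^{-r}n^{-3}\,v_{n-r}(i-s,j-j_0).\]
\end{lemma}

\begin{proof}
For $c_n$, take a word consisting of an initial $0$ followed by $u$ zeros and $u$ ones in some order. It has $u^2$ pairs of equal letters. The number of pairs in which a $1$ precedes a $0$ can be any integer from $0$ to $u^2$. Just after the last $1$, insert any Dyck path of size $n-r$ with its letters increased by $2$. No pair between the two pieces contributes to the dinv. So we can take $J=[u^2,2u^2]$ and $j_0=u+2(n-r)$.

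For $d_n$, put $p=2u$. Start with $r=p+1$ rows at level $0$, the last of which has label $1$. Continue with a parking function of size $n-r$, raised by one level and relabelled in the same relative order. Again no pair between the two pieces contributes to the dinv. The first piece contributes the number of non-inversions of its first $p$ labels. If $M(s)$ is the coefficient of $q^s$ in $[p]_q!$, this gives
\[d_n(i,j)\geq\binom{n-1}{p}M(s)\,d_{n-r}\big(i-s,j-(n-r)\big).\]
Keeping only the exponents at most $(m-1)/4$ in each factor $[m]_q$ of $[p]_q!$, we see that the sum of the $M(s)$ over $s\leq\frac14\binom p2$ is at least $p!/4^p$. The sequence $M(s)$ is symmetric and unimodal. Therefore $M(s)\geq p!/(4^pp^2)$ for every integer $s$ in $J=\big[\frac14\binom p2,\frac12\binom p2\big]$. Dividing by $n!$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:point}
Let $i/n^2\to x$ and $j/n^2\to y$, where $x,y>0$ and $x+y<1/2$. Then
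\[\frac1n\log c_n(i,j)\to\log4-I_C(x+y),\qquad\frac1n\log\frac{d_n(i,j)}{n!}\to1-I_H(x+y).\]
Equivalently, up to factors $e^{o(n)}$, the numbers $c_n(i,j)$ and $d_n(i,j)$ are the coefficients of $q^{\binom n2-i-j}$ in $\qbinom{2n}{n}_q$ and in $[n+1]_q^n$ respectively.
\end{theorem}

\begin{proof}
Let $v_n$ be as in Lemma~\ref{lem:adjust}, and let $\sigma(x+y)$ be the claimed limit of $\frac1n\log v_n(i,j)$. The totals $T_n$ are the Catalan number $4^ne^{o(n)}$ and $(n+1)^{n-1}=n!\,e^{n+o(n)}$. So Theorem~\ref{thm:rate} says that the sum of $v_n$ over a window with corner $(x',y')$ is $e^{n\sigma(x'+y')+o(n)}$. Letting $(x',y')$ increase to $(x,y)$ gives the upper bound.

For the lower bound fix a small $\epsilon>0$, and put $u=\lfloor\epsilon n\rfloor$, $r=2u+1$ and $n'=n-2r$. Apply Lemma~\ref{lem:adjust}, exchange the two arguments of $v_{n-r}$ by symmetry, and apply the lemma again. We find $j_0,j_1\in[0,2n]$ such that
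\[v_n(i,j)\geq4^{-2r}n^{-6}\,v_{n'}(i-s-j_1,\ j-s'-j_0)\qquad\text{for all integers }s,s'\in J.\]
The points on the right hand side are all the lattice points of a square of side at least $u^2/4$. Divided by $n'^2$, this square contains, for large $n$, a fixed window at distance $O(\epsilon)$ from $(x,y)$. The square has at most $n^4$ lattice points. By Theorem~\ref{thm:rate}, at one of them $v_{n'}$ is at least $e^{n'\sigma(x+y+O(\epsilon))+o(n)}$. Since $\sigma$ is continuous, letting $\epsilon\to0$ gives the lower bound.

Finally, after centring, $\qbinom{2n}{n}_q$ and $[n+1]_q^n$ are $[n+1]_q\,r_{n,0}$ for $g_n=e_n$ and $g_n=h_1^n$ respectively. So their tails are given by Lemma~\ref{lem:rate} with the rates $I_C$ and $I_H$. Both polynomials are symmetric and unimodal of degree $n^2$, so a coefficient and the tail beyond it differ by a factor of at most $n^2+1$. The exponent $\binom n2-i-j$ is at distance $i+j+n/2$ from the centre, and the last statement follows.
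\end{proof}

\end{document}
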